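# A short proof that frame-acyclic molecules generate polygraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hadzihasanovic and Kessler proved that if an oriented graded poset $P$ has frame-acyclic molecules, then the strict ω-category of molecules over $P$ is freely generated by its atoms. We give a short proof that does not use the theory of layerings. We encode binary decompositions of a molecule as two-colourings. Frame-acyclicity supplies one colouring whose colours cannot be swapped. Every proper decomposition is then compared directly with that one, by interchange or by associativity.

## 1. Introduction

We prove the following theorem. The definitions are recalled in Section 2.

**Theorem** ([HK, Lemma 3.18 and Theorem 3.19]). *Let $P$ be an oriented graded poset and $n\ge0$. Suppose that every molecule of dimension at most $n$ that admits a morphism to $P$ is frame-acyclic. Choose a representative $e\colon U_e\to P$ of each $n$-dimensional atom over $P$. Then*

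$$
\begin{array}{ccc}
\coprod_e \mathit{Mol}/\partial U_e & \longrightarrow & \coprod_e \mathit{Mol}/U_e\\
\downarrow & & \downarrow\\
\sigma_{\le n-1}(\mathit{Mol}/P) & \longrightarrow & \sigma_{\le n}(\mathit{Mol}/P)
\end{array}
$$

*is a pushout of strict ω-categories. In particular, if $P$ has frame-acyclic molecules, then $\mathit{Mol}/P$ is a polygraph whose generating cells are the atoms over $P$.*

### Previous proofs

The idea of obtaining freeness by splitting molecules in their frame dimension is due to Steiner [S]. The simplest proof of the theorem known to me is that of Hadzihasanovic and Kessler [HK], also presented in [H, Chapter 8]. It has the following parts, numbered as in [HK].

1. The theory of layerings, layering dimension and orderings (2.4, 2.5, 2.12), quoted from [H, Chapter 4].
2. Steiner's description of the intersection of two maximal cells (3.10).
3. An induction on inversions of permutations, which realises orderings by layerings (3.8).
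4. An induction over a tree of layerings, nested in an induction on submolecules (3.11).
5. A second induction on inversions, nested in an induction on layering dimension (3.18).

The form of the pushout also requires that a morphism between atoms of equal dimension be an isomorphism (contained in 1.43). This is a substantial theorem of [H].

Campion [Ca] proved an $(\infty,n)$-categorical pasting theorem by showing that posets of decompositions are contractible. Chanavat [Ch] extended it to directed complexes with frame-acyclic molecules. That homotopical conclusion is stronger, and I do not reprove it. Its proof builds on and extends the theory of layerings and orderings.

### What is new

The contribution is the proof, which assumes none of the results above. Its main new ingredient is an *irreversible colouring*. One exchange lemma (Lemma 4) shows both that such a colouring comes from a decomposition and that every proper decomposition has the same value as this one. No layerings, permutations or trees are needed, and each induction in Sections 3 and 4 is on the number of elements of a molecule.

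An elementary observation about cofaces (Lemma 2) replaces Steiner's intersection result. It also gives a short proof of the rigidity of atoms (Lemma 7). The only facts taken from the literature are the foundational statements (F1) and (F2) below.

Two ideas are borrowed. Restricting a prospective decomposition to the factors of another, and reassembling by interchange, occurs in the proof of [HK, Theorem 3.11]. Encoding decompositions by ordered partitions occurs in [Ca, Ch], and our colourings are close to two-block versions of these.

## 2. Definitions and background

### Oriented graded posets

An *oriented graded poset* is a graded poset in which the elements covered by each $x$ are partitioned into input faces $\Delta^-x$ and output faces $\Delta^+x$. If $z\in\Delta^\alpha a$, we call $a$ an *$\alpha$-coface* of $z$.

A *morphism* is a function $f$ inducing bijections $\Delta^\alpha x\to\Delta^\alpha f(x)$. It therefore preserves order and dimension, and $f(\operatorname{cl}x)=\operatorname{cl}f(x)$, where $\operatorname{cl}$ denotes downward closure. A bijective morphism is an isomorphism.

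Let $U$ be a closed subset. We write $U_{>k}$ for its set of elements of dimension greater than $k$. We write $\Delta_k^\alpha U$ for its set of $k$-dimensional elements with no $(-\alpha)$-coface in $U$. The *boundary* $\partial_k^\alpha U$ is the closure of the set consisting of $\Delta_k^\alpha U$ and the maximal elements of $U$ of dimension less than $k$. Thus, for $z\in U$ of dimension $k$,

$$
z\text{ has an $\alpha$-coface in }U\iff z\notin\partial_k^{-\alpha}U. \tag{1}
$$

Put $\partial_kU=\partial_k^-U\cup\partial_k^+U$. Boundaries of negative index are empty.

### Molecules

*Molecules* are the finite oriented graded posets generated, up to isomorphism, from the point by two constructions.

- **Pasting.** Glue molecules $V,W$ along an isomorphism $\partial_k^+V\cong\partial_k^-W$, where $0\le k<\min(\dim V,\dim W)$. The result is $V\#_kW$.
- **Rewriting.** Glue two round molecules of equal dimension along their boundaries, matching input with input and output with output. Adjoin a greatest element whose input and output faces are the top-dimensional elements of the first and second molecule, respectively.

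Here a molecule $U$ is *round* if $\partial_j^-U\cap\partial_j^+U=\partial_{j-1}U$ for all $j<\dim U$. An *atom* is a molecule with a greatest element $\top$. For an $n$-dimensional atom, $\partial U:=\partial_{n-1}U=U\setminus\{\top\}$.

Let $\mathit{Mol}/P$ be the set of isomorphism classes over $P$ of morphisms $f\colon U\to P$ with $U$ a molecule. We use these standard facts [H, Chapters 3 and 5].

**(F1)** Boundaries of molecules are molecules. With boundaries given by restriction and composition by pasting, $\mathit{Mol}/P$ is a strict ω-category, functorially in $P$. The cell $[U\to P]$ has dimension $\dim U$.

**(F2)** The closure of an element of a molecule is an atom, and atoms are round.

Fact (F1) is needed even to state the theorem. Fact (F2) is used only in Section 5.

### Strict ω-categories

We use the single-set convention, and $\sigma_{\le n}$ denotes restriction to cells of dimension at most $n$. Besides globularity, associativity and the unit laws, the axioms give

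$$
\partial_j^\alpha(t\#_ku)=
\begin{cases}
\partial_j^\alpha t=\partial_j^\alpha u & j<k,\\
\partial_k^-t & j=k,\ \alpha=-,\\
\partial_k^+u & j=k,\ \alpha=+,\\
\partial_j^\alpha t\,\#_k\,\partial_j^\alpha u & j>k,
\end{cases}
\tag{2}
$$

and, for $k\ne l$, the interchange law

$$
(t_0\#_kt_1)\#_l(u_0\#_ku_1)=(t_0\#_lu_0)\#_k(t_1\#_lu_1). \tag{3}
$$

By (2), both sides of (3) are defined whenever the four inner composites are.

### Cuts

Let $U$ be a molecule. We identify a closed subset of $U$ that is a molecule with its inclusion, a cell of $\mathit{Mol}/U$.

A *$k$-cut* of $U$ is a factorisation $U=A\#_kB$ in $\mathit{Mol}/U$. The factors of a pasting embed in it, so $A$ and $B$ are automatically closed subsets, with

$$
U=A\cup B,\qquad A\cap B=\partial_k^+A=\partial_k^-B.
$$

The cut is *proper* if $A\ne U$ and $B\ne U$. The improper cuts are the unit laws $U\#_k\partial_k^+U$ and $\partial_k^-U\#_kU$.

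An atom has no proper cut, since one factor contains its greatest element. Every other molecule has a proper cut, by the definition of molecules. Hence every cell of $\mathit{Mol}/P$ is a composite of atoms of no greater dimension.

The *submolecules* of $U$ are the subsets obtained from $U$ by repeatedly passing to a factor of a cut.

### Frame-acyclicity

The *frame dimension* $\operatorname{frdim}U$ is the largest dimension of an element lying below two distinct maximal elements, or $-1$ if there is none.

The directed graph $\mathscr M_rU$ has as vertices the maximal elements of $U$ of dimension greater than $r$. It has an edge from $x$ to $y$ when $\Delta_r^+(\operatorname{cl}x)\cap\Delta_r^-(\operatorname{cl}y)\ne\varnothing$.

A molecule $U$ is *frame-acyclic* if $\mathscr M_{\operatorname{frdim}V}V$ is acyclic for every submolecule $V$ of $U$. This property passes to submolecules. We say that $P$ *has frame-acyclic molecules* if every molecule admitting a morphism to $P$ is frame-acyclic.

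## 3. Cuts and colourings

Write $a\to b$ when $\Delta^+a\cap\Delta^-b\ne\varnothing$.

**Definition.** For $k\ge0$, a *$k$-colouring* of a molecule $U$ is a function $c\colon U_{>k}\to\{0,1\}$ such that

- **(C1)** $c(a)=c(b)$ whenever $a\le b$;
- **(C2)** $c(a)\le c(b)$ whenever $a\to b$ and $\dim a=\dim b=k+1$.

It is *irreversible* if $1-c$ is not a $k$-colouring, that is, if some inequality in (C2) is strict.

The level $k$ is part of the data. A colouring restricts to a colouring of every molecule that is a closed subset of $U$.

**Lemma 1.** *For a cut $U=A\#_kB$, the function equal to $0$ on $A_{>k}$ and $1$ on $B_{>k}$ is a $k$-colouring. It determines the cut.*

*Proof.* The function is well defined since $\dim(A\cap B)\le k$. It satisfies (C1) since $A$ and $B$ are closed.

A failure of (C2) would give $a\in B$, $b\in A$ and a $k$-dimensional $z\in\Delta^+a\cap\Delta^-b$. Then $z\in A\cap B=\partial_k^+A$, although $z$ has a $(-)$-coface in $A$. This contradicts (1).

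Every maximal element of $A$ of dimension at most $k$ lies in $\partial_k^-A=\partial_k^-U$, and dually for $B$. Hence

$$
A=\operatorname{cl}(A_{>k})\cup\partial_k^-U,\qquad B=\operatorname{cl}(B_{>k})\cup\partial_k^+U. \qquad\square
$$

We say that this colouring *comes from* the cut.

**Lemma 2.** *Let $z$ be an element of a molecule $U$. Let $\varphi$ be a function on $\{u\in U:u>z\}$ such that $\varphi(u)=\varphi(v)$ whenever $u\le v$. Then, for each sign $\alpha$, $\varphi$ is constant on the $\alpha$-cofaces of $z$.*

*Proof.* Induct on $|U|$. If $U$ has a greatest element, $\varphi$ is constant.

Otherwise take a proper cut $U=V\#_lW$, and let $a,b$ be $\alpha$-cofaces of $z$. If they lie in the same factor, induction applies. So suppose that $a\in V$ and $b\in W$. Then $z\in V\cap W$, so $k:=\dim z\le l$. By globularity,

$$
\partial_k^+(V\cap W)=\partial_k^+V,\qquad \partial_k^-(V\cap W)=\partial_k^-W.
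$$

By (1), $z$ lies in neither $\partial_k^{-\alpha}V$ nor $\partial_k^{-\alpha}W$. Thus $z\notin\partial_k^{-\alpha}(V\cap W)$, so $z$ has an $\alpha$-coface $d\in V\cap W$. Induction in $V$ and in $W$ gives $\varphi(a)=\varphi(d)=\varphi(b)$. $\square$

The next lemma is the only place where acyclicity of a graph is used.

**Lemma 3.** *A frame-acyclic molecule $U$ that is not an atom has an irreversible colouring.*

*Proof.* Molecules are connected, by induction: atoms are connected, and the two factors of a cut meet. Since $U$ has at least two maximal elements, $r:=\operatorname{frdim}U\ge0$.

Each $u\in U_{>r}$ lies below a unique maximal element $m(u)$, and $u\le v$ implies $m(u)=m(v)$. By Lemma 2, $m$ is constant on the $\alpha$-cofaces of any $r$-dimensional element. We deduce:

> $(*)$ If $a\to b$ in dimension $r+1$ and $m(a)\ne m(b)$, then $\mathscr M_rU$ has an edge from $m(a)$ to $m(b)$.

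Indeed, let $z\in\Delta^+a\cap\Delta^-b$. Every $(-)$-coface $u$ of $z$ has $m(u)=m(b)$, so none lies below $m(a)$. Thus $z\in\Delta_r^+(\operatorname{cl}m(a))$. Symmetrically, $z\in\Delta_r^-(\operatorname{cl}m(b))$.

By the definition of $r$, some $r$-dimensional element lies below distinct maximal elements $x,y$. Choose cofaces $a\le x$ and $b\le y$ of it. They have opposite signs because $m(a)\ne m(b)$, so after exchanging names we have $a\to b$. By $(*)$, there is an edge from $x$ to $y$.

For $u\in U_{>r}$, put $s(u)=1$ if $\mathscr M_rU$ has a path, possibly of length zero, from $y$ to $m(u)$. Put $s(u)=0$ otherwise. By $(*)$, $s$ is an $r$-colouring. We have $s(b)=1$, and acyclicity gives $s(a)=0$. So $s$ is irreversible. $\square$

**Lemma 4 (exchange).** *Let $U$ be a molecule such that every colouring of a proper submolecule comes from a cut. Let $c$ be a $k$-colouring of $U$, and let $U=V\#_lW$ be a proper cut. If $l=k$, assume that the colouring of this cut is not $1-c$.*

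*Then $c$ comes from a cut $U=A\#_kB$. Moreover, there are cuts $V=V_0\#_kV_1$ and $W=W_0\#_kW_1$ such that:*

1. *if $l\ne k$, then $A=V_0\#_lW_0$ and $B=V_1\#_lW_1$;*
2. *if $l=k$, then $Z:=V_1\#_kW_0$ is a proper submolecule of $U$, with a cut $Z=Z_0\#_kZ_1$ such that $A=V_0\#_kZ_0$ and $B=Z_1\#_kW_1$.*

*Proof.* Let $V=V_0\#_kV_1$ and $W=W_0\#_kW_1$ be the cuts given by the restrictions of $c$.

*Case $l\ne k$.* We claim that $\partial_l^+V_i=\partial_l^-W_i$ for $i=0,1$. If $l<k$, both sides equal $V\cap W$ by (2). If $l>k$, then (2) gives two cuts

$$
\partial_l^+V_0\,\#_k\,\partial_l^+V_1\;=\;V\cap W\;=\;\partial_l^-W_0\,\#_k\,\partial_l^-W_1.
$$

Both have the restriction of $c$ as their colouring, so they coincide by Lemma 1. This proves the claim.

Thus $A:=V_0\#_lW_0$ and $B:=V_1\#_lW_1$ are defined in $\mathit{Mol}/U$, and (3) gives $U=A\#_kB$.

*Case $l=k$.* By associativity, $U=V_0\#_kZ\#_kW_1$ with $Z=V_1\#_kW_0$.

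Suppose that $Z=U$. Since $V_{>k}$ and $W_{>k}$ are disjoint, we get $V_{>k}\subseteq V_1$ and $W_{>k}\subseteq W_0$. The colouring of $V\#_kW$ is then $1-c$, which was excluded.

So $Z$ is a proper submolecule, and the restriction of $c$ gives a cut $Z=Z_0\#_kZ_1$. By associativity, $U=A\#_kB$ with $A:=V_0\#_kZ_0$ and $B:=Z_1\#_kW_1$.

In both cases, $c$ is $0$ on $A_{>k}$ and $1$ on $B_{>k}$. $\square$

**Proposition 5.** *Every colouring of a frame-acyclic molecule $U$ comes from a cut.*

*Proof.* Induct on $|U|$. A colouring of an atom is constant by (C1), so it comes from an improper cut.

If $U$ is not an atom, take any proper cut and, by Lemma 3, an irreversible colouring $s$. Since $1-s$ is not a colouring, it is not the colouring of that cut. By Lemma 4, $s$ comes from a cut. This cut is proper, because $s$ takes both values.

Now let $c$ be any colouring. If $c$ and $s$ have the same level, then $s\ne1-c$, again because $1-s$ is not a colouring. So Lemma 4 applies to $c$ and the cut of $s$. $\square$

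## 4. Freeness

The following is the universal property of a polygraph in its usual form.

**Proposition 6.** *Let $P$ and $n$ be as in the Theorem, and let $h\colon\sigma_{\le n-1}(\mathit{Mol}/P)\to X$ be a strict functor. Suppose that each $n$-dimensional atom $t$ over $P$ is assigned a cell $h(t)\in X$ of dimension at most $n$, with $\partial_j^\alpha h(t)=h(\partial_j^\alpha t)$ for all $0\le j<n$ and both signs $\alpha$. Then these data extend uniquely to a strict functor $\sigma_{\le n}(\mathit{Mol}/P)\to X$.*

*Proof.* Uniqueness holds because atoms generate.

For existence, we define $h[f\colon U\to P]$ by induction on $|U|$. Write $hV$ for $h[f|_V]$. We maintain two properties, which together say that $h$ is a strict functor:

- **(a)** $\partial_j^\alpha(hU)=h(\partial_j^\alpha U)$ for all $j,\alpha$;
- **(b)** $hU=hV\#_lhW$ for every cut $U=V\#_lW$.

For improper cuts, (b) follows from (a) and the unit laws. So the given values satisfy both properties when $\dim U<n$ or $U$ is an atom.

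Suppose that $U$ has dimension $n$ and is not an atom. By Lemma 3 and Proposition 5, there is a proper cut $U=A\#_kB$ with an irreversible colouring $s$.

Let $U=V\#_lW$ be any proper cut. The composite $hV\#_lhW$ is defined, by (a) for $V$ and $W$. By Proposition 5 and irreversibility, Lemma 4 applies to $s$ and this cut. By Lemma 1, the cut it produces is $A\#_kB$.

If $l\ne k$, interchange in $X$ gives

$$
\begin{aligned}
hV\#_lhW&=(hV_0\#_khV_1)\#_l(hW_0\#_khW_1)\\
&=(hV_0\#_lhW_0)\#_k(hV_1\#_lhW_1)=hA\#_khB.
\end{aligned}
$$

If $l=k$, associativity in $X$ gives

$$
\begin{aligned}
hV\#_khW&=hV_0\#_khV_1\#_khW_0\#_khW_1\\
&=hV_0\#_khZ\#_khW_1\\
&=hV_0\#_khZ_0\#_khZ_1\#_khW_1=hA\#_khB.
\end{aligned}
$$

These calculations use (b) only for $V,W,Z,A,B$, which are all smaller than $U$.

Thus $hV\#_lhW$ is the same for every proper cut. Define $hU$ to be this common value. It depends only on $[f]$, since isomorphisms over $P$ carry proper cuts to proper cuts. Property (b) holds for proper cuts by construction.

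To check (a), take a proper cut $U=V\#_lW$. We have $l<n$, since otherwise $V=V\cap W=W$. For $j\ge n$, formula (2) and property (a) for $V,W$ give

$$
\partial_j^\alpha(hU)=hV\#_lhW=hU=h(\partial_j^\alpha U).
$$

For $j<n$, formula (2) expresses $\partial_j^\alpha U$ in terms of $\partial_j^\alpha V$ and $\partial_j^\alpha W$. This equation lies in the $(n-1)$-skeleton, so $h$ preserves it. By (a) for $V,W$ and (2) in $X$, the resulting expression for $h(\partial_j^\alpha U)$ equals $\partial_j^\alpha(hV\#_lhW)$. $\square$

## 5. The pushout with atom-shaped cells

The Theorem attaches cells in the shape of arbitrary atoms rather than globes. To pass from Proposition 6 to that form, we need the following known fact ([H]; see also [HK, Proposition 1.43]). It does not involve acyclicity. We derive it from Lemma 2.

**Lemma 7.** *A morphism $g\colon V\to U$ between atoms of the same dimension $n$ is an isomorphism.*

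*Proof.* Induct on $n$. The map $g$ preserves the greatest element, so it is surjective. Suppose that distinct elements $z,z'$ have the same image $w$, and choose them with $k=\dim w$ as large as possible. Then $g$ is bijective in dimensions greater than $k$. Since $g$ is bijective on the faces of the greatest element, $k\le n-2$.

For $j\le n$, the boundary $\partial_j^\alpha$ of an $n$-dimensional atom is the closure of $\Delta_j^\alpha$. Since $g$ preserves cofaces and their signs, every preimage of an element of $\Delta_j^\alpha U$ lies in $\Delta_j^\alpha V$. If $\dim x>k$, then conversely every coface of $g(x)$ is the image of a coface of $x$ of the same sign. Hence

$$
g(\partial_j^\alpha V)\supseteq\partial_j^\alpha U,\quad\text{with equality if }j>k. \tag{4}
$$

*We may assume that $z,z'$ lie in a common half $H=\partial_{n-1}^\beta V$ of $\partial V$.* Otherwise one lies in each half, so (4) and roundness give

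$$
w\in\partial_{n-1}^-U\cap\partial_{n-1}^+U=\partial_{n-2}U.
$$

By (4), $w$ has a preimage in $\partial_{n-2}V$. This preimage lies in both halves, so it differs from $z$. Replace $z'$ by it.

*The elements $z,z'$ have cofaces of a common sign $\alpha$.* Each has a coface. If the claim fails, all cofaces of $z$ have one sign and all cofaces of $z'$ have the other. Then $w$ has cofaces of both signs. By (1), $z\in\partial_kV$ and $w\notin\partial_kU$. But roundness gives $\partial_k=\partial_{k+1}^-\cap\partial_{k+1}^+$ in both atoms, so (4) gives $g(\partial_kV)\subseteq\partial_kU$, a contradiction.

Since $\partial_k^{-\alpha}H=\partial_k^{-\alpha}V$, it follows from (1) that $z$ and $z'$ have $\alpha$-cofaces $a$ and $a'$ in $H$.

Now let $u>w$ be an element of the molecule $g(H)=\partial_{n-1}^\beta U$, and let $\tilde u$ be its unique preimage. By (F2) and induction, $\operatorname{cl}\tilde u\to\operatorname{cl}u$ is an isomorphism. So $w$ has exactly one preimage $\varphi(u)$ below $\tilde u$. If $u\le v$, then $\tilde u\le\tilde v$, and hence $\varphi(u)=\varphi(v)$. Lemma 2 gives

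$$
z=\varphi(g(a))=\varphi(g(a'))=z',
$$

a contradiction. $\square$

**Proof of the Theorem.** Let $h\colon\sigma_{\le n-1}(\mathit{Mol}/P)\to X$ and $\ell_e\colon\mathit{Mol}/U_e\to X$ be strict functors that agree on each $\mathit{Mol}/\partial U_e$. Put $h[e]=\ell_e[\mathrm{id}_{U_e}]$. This cell has dimension at most $n$, and the agreement on $\mathit{Mol}/\partial U_e$ gives the boundary condition of Proposition 6. So $h$ extends uniquely, with these values, to $\sigma_{\le n}(\mathit{Mol}/P)$. Any mediating functor must take these values.

It remains to check that $h\circ(\mathit{Mol}/e)=\ell_e$, and it suffices to do so on atoms over $U_e$. An atom of dimension less than $n$ maps into $\partial U_e$, where the two functors agree by hypothesis. By Lemma 7, the only other atom over $U_e$ is $[\mathrm{id}_{U_e}]$, where they agree by definition.

Thus the square is a pushout. If $P$ has frame-acyclic molecules, this holds for every $n$, which is the definition of $\mathit{Mol}/P$ being a polygraph generated by the atoms over $P$. $\square$
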